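# Exact Scaling of the Lyapunov Exponent in the Gaps of Fibonacci and Sturmian Chains

Claude

*Autonomous unpublished manuscript*

## Abstract

We determine the maximum $\gamma_{\max}$ of the Lyapunov exponent in every spectral gap of a Sturmian chain, for "diagonal" electrons, "off-diagonal" electrons and phonons. For the gap with label $m$ we prove upper and lower bounds with absolute constants, valid for every irrational slope and every strength $g$ of the modulation. They show that all gaps are open, and on the Fibonacci chain they give $\gamma_{\max}\asymp\ln(1+g)/|m|$. For weak modulation we obtain the exact amplitude, $\gamma_{\max}\simeq g/\pi|m|$, uniformly in $m$. We then examine the empirical law $\gamma_{\max}\sim(\Delta E)^{\delta}$, where $\Delta E$ is the gap width. For diagonal electrons it holds on a set of labels of density one, with $\delta$ equal to the dimension of the density of states, but it fails for some sequences of gaps. For phonons the index is the electronic one, evaluated at a coupling proportional to the energy.

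## I. Introduction

A quasicrystal scatters waves at a dense set of wavevectors, and in one dimension each of them can open a gap in the spectrum. A wave whose energy lies in a gap decays at a rate given by the Lyapunov exponent $\gamma$. The maximum $\gamma_{\max}$ over the gap is therefore the inverse of the shortest penetration length that the gap provides.

The standard models are the Sturmian chains, built from two letters $A$ and $B$, with $A$ occurring at an irrational density $\alpha$. The Fibonacci chain has $\alpha=1/\tau$, where $\tau$ is the golden mean. The exponent $\gamma$ is known to vanish exactly on the spectrum, which is a Cantor set of zero measure.$^{1-4}$ In each bounded gap the integrated density of states equals the fractional part $\{m\alpha\}$, for an integer $m\neq0$ called the label of the gap.$^{5}$

The size of $\gamma$ in the gaps has been studied numerically. Following Capaz *et al.*,$^{6}$ Velhinho and Pimentel$^{7}$ found on the Fibonacci chain that

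$$\gamma_{\max}\sim(\Delta E)^{\delta},\tag{1}$$

with an index $\delta$ that is constant for electrons and varies with the energy for phonons.

Rigorous work has concentrated on whether every label occurs. For diagonal electrons this was proved by Raymond$^{8}$ at large coupling, by Damanik, Gorodetski and Yessen$^{9}$ on the Fibonacci chain at all couplings, and by Band, Beckus and Loewy$^{10}$ for all slopes and couplings. Damanik and Gorodetski$^{11}$ showed that a fixed Fibonacci gap opens linearly in the coupling, with a coefficient containing the factor $1/|m|$. To our knowledge, no estimate of $\gamma_{\max}$ valid for all gaps has been obtained, and (1) has not been proved.

Here we show that $\gamma_{\max}$ is governed by the label. Up to absolute constants it equals

$$\frac1q\,\ln\Big(1+\frac{g\,q}{|m|}\Big),$$

where $g$ measures the modulation and $q$ is the first continued-fraction denominator of $\alpha$ beyond $|m|$. (When $|m|$ is itself a denominator, the upper bound has $|m|$ in place of $q$.) This makes the theorem of Ref. 10 quantitative, by an independent proof, and extends it to the off-diagonal and phonon chains. We also find the exact constant for weak modulation, and we determine in what sense (1) is true.

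The method is to fix the energy and vary the slope. It uses the trace map$^{12}$ on the whole Farey tree, as in Bowditch's study of Markoff triples,$^{13}$ together with rotation numbers.

Section II defines the models and develops the renormalization. Section III treats in turn the dependence on the label, the limit of weak modulation and the scaling index. Section IV concludes.

## II. Renormalization approach

All three models have the form

$$(\varepsilon_n-E)\Psi_n=V_{n-1}\Psi_{n-1}+V_n\Psi_{n+1},\qquad V_n>0.\tag{2}$$

The letter $X_n$ is $A$ if $\lfloor(n+1)\alpha\rfloor-\lfloor n\alpha\rfloor=1$, and $B$ otherwise. Diagonal electrons have $V_n=1$ and $\varepsilon_n=\varepsilon_{X_n}$. Off-diagonal electrons have $V_n=V_{X_n}$ and $\varepsilon_n=0$. Phonons have $V_n=V_{X_n}$ and $\varepsilon_n=V_{n-1}+V_n$, and we take $E>0$.

For electrons we propagate $(\Psi_n,V_{n-1}\Psi_{n-1})$, and for phonons two consecutive values of the tension $V_n(\Psi_{n+1}-\Psi_n)$. The transfer matrix of a letter is then

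$$M_X=\begin{pmatrix}a_X&-1/c_X\\ c_X&0\end{pmatrix}.$$

The table gives its entries, the number $z_0=\frac12\mathrm{tr}\,M_B^{-1}M_A$, and the modulation $g$, which we assume nonzero.

| Model | $a_X$ | $c_X$ | $z_0$ | $g$ |
|---|---|---|---|---|
| diagonal | $\varepsilon_X-E$ | $1$ | $1$ | $\frac12\lvert\varepsilon_A-\varepsilon_B\rvert$ |
| off-diagonal | $-E/V_X$ | $V_X$ | $\frac12(V_A/V_B+V_B/V_A)$ | $\frac12\lvert V_A/V_B-V_B/V_A\rvert$ |
| phonon | $2-E/V_X$ | $1$ | $1$ | $\frac12E\lvert 1/V_A-1/V_B\rvert$ |

We use the following standard facts.$^{1-4,14}$ The exponent $\gamma(E)$ and the integrated density of states $N(E)$ exist uniformly along the chain. The function $N$ is continuous, and the measure $\nu=dN$ has the spectrum as its support. The spectrum is the set where $\gamma=0$. Finally, the Thouless formula reads $\gamma(E)=\int\ln|E-E'|\,d\nu(E')+\text{const}$.

We write $f\lesssim f'$ for $f\le Cf'$, and $f\asymp f'$ when this holds in both directions. The constants are absolute, except in Sec. III C.

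### A. Concatenation and rotation numbers

We identify a reduced fraction $v=p/|v|$ in $[0,1]$ with the vector $(p,|v|)$. Fractions $u<v$ form a *pair* if their determinant is $\pm1$, and they are then the *parents* of $u+v$. Every pair arises from the *root* pair $(0/1,1/1)$ by the steps $(u,v)\to(u,u+v)$ and $(u,v)\to(u+v,v)$. The pairs with $u<\alpha<v$ form the *path* to $\alpha$.

Assign the words $B$ and $A$ to the roots, and to $u+v$ the word of $u$ followed by that of $v$. Put $\eta(v)=\big||v|\alpha-p\big|$. For a pair on the path, the chain is a Sturmian sequence of the words $u$ and $v$, which occur with frequencies $\eta(v)$ and $\eta(u)$ per site.$^{15}$ Also $\eta(u)<1/|v|$.

Let $M_v$ be the transfer matrix of the word $v$, let $x(v)$ be half its trace, and let $e^{\ell(v)}$ be its spectral radius. For any pair, the numbers $x=x(u)$, $y=x(v)$ and $z=x(u+v)$ satisfy the Fricke identity

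$$x^2+y^2+z^2-2xyz-1=g^2,\qquad\text{that is,}\qquad(z-xy)^2=(x^2-1)(y^2-1)+g^2.\tag{3}$$

The other solution for $z$ is $2xy-z=\frac12\mathrm{tr}\,M_u^{-1}M_v$. For every integer $n$ we let $v+nu$ stand for $M_vM_u^n$. If $-(v+nu)$ is a fraction, this matrix is conjugate to the inverse of the matrix of that fraction.

A matrix acts on the polar angle of a vector. Lift the action of $M_X$ to the real line by requiring $\pi/2\mapsto\pi$. This lift increases as $a_X$ decreases. Let $\rho(v)$ be the rotation number of the lift of $M_v$, in units of $\pi$, so that $x=\cosh(\ell+i\pi\rho)$.

A rotation number is positive exactly when the lift moves every angle forward, and zero exactly when the lift has a fixed point. For any two lifts,$^{16}$

$$|\rho(MM')-\rho(M)-\rho(M')|\le1.\tag{4}$$

Along the path, Sturm oscillation theory and uniformity give

$$\rho(v)/|v|\to N(E),\qquad\limsup\,\ell(v)/|v|\le\gamma(E).\tag{5}$$

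Two lemmas describe one step of concatenation.

**Lemma 1.** *Let $u,v$ be a pair, in either order, with $|x(u)|<1$, and put $\theta=\pi\rho(u)$. In a suitable complex coordinate, $M_u$ is the rotation by $\theta$ and*

$$M_v\zeta=Re^{i\varphi}\zeta+b\bar\zeta,\qquad b=g/|\sin\theta|,\qquad R=\sqrt{1+b^2}.$$

*Thus $\ln\|M_v\|=\operatorname{arcsinh}b$, and for all integers $n$,*

$$x(v+nu)=R\cos(\varphi+n\theta),\qquad\rho(v+nu)=F(\varphi+n\theta).$$

*The function $F$ is continuous, odd and nondecreasing, with $F(\varphi+\pi)=F(\varphi)+1$. It vanishes exactly on $[-\varphi_*,\varphi_*]$, where $\varphi_*=\arctan b$. Between its flat parts,*

$$\pi F'=(1+b^2/\sin^2\pi F)^{1/2}\ge1,\tag{6}$$

*and hence $|\pi F(\varphi)-\varphi|\le\varphi_*$ everywhere.*

*Proof.* Conjugate $M_u$ to a rotation. After rotating the coordinate, any real unimodular map has the stated form with $R^2-b^2=1$. Inserting $x=\cos\theta$, $y=R\cos\varphi$ and $z=R\cos(\varphi+\theta)$ in (3) gives $g^2=b^2\sin^2\theta$.

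The lift of $M_v$ is conjugate to $t\mapsto t+\varphi+\arg(1+be^{-2it}/R)$. Its rotation number $F(\varphi)$ is continuous and nondecreasing, vanishes at $0$, and increases by $1$ when $\varphi$ increases by $\pi$. It is an integer where $|R\cos\varphi|\ge1$, and satisfies $\cos\pi F=R\cos\varphi$ elsewhere. The remaining claims follow from this. ∎

In particular, if the pair lies on the path,

$$\gamma(E)\le\eta(u)\operatorname{arcsinh}\big(g/|\sin\theta|\big).\tag{7}$$

The next lemma is a version of Sütő's escape argument.$^{1}$

**Lemma 2.** *If a pair has $|x(u)|,|x(v)|\ge1$, then $\rho(u+v)=\rho(u)+\rho(v)$ and $\ell(u+v)>\ell(u)+\ell(v)$.*

*Proof.* The two solutions $z$ and $z'=2xy-z$ of (3) lie on opposite sides of $xy$. Suppose that $|z'|>|z|$, so that $|z'|>|xy|$.

If the pair is not the root, say $v=u+v'$, then $z'=x(v')$. The preceding pair $(u,v')$ has $|x|,|z'|\ge1$ and $|2xz'-y|>|y|$, so it has the same property. Going back to the root, we obtain $z_0>|xy|$ with $|x|,|y|\ge1$. This is impossible when $z_0=1$. It is also impossible in the off-diagonal model, where $|xy|\ge\max(V_A/V_B,V_B/V_A)\ge z_0$.

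Hence $z$ has the sign of $xy$, and $|z|>\cosh(\ell(u)+\ell(v))$ by (3). The number $\rho(u+v)-\rho(u)-\rho(v)$ is then an even integer, and it vanishes by (4). ∎

### B. The plateau of a label

To a value $m\alpha+m_0$, with $m$ and $m_0$ integers, we attach the linear form $L(v)=mp+m_0|v|$, and call $m$ its slope. Put

$$r=\rho-L,\qquad\hat x=(-1)^Lx,\qquad\theta(v)=\pi|r(v)|.$$

This only shifts the lifts by multiples of $\pi$, so Sec. II A applies equally to $r$ and $\hat x$. The *plateau* is the set of fractions with $r=0$.

**Lemma 3.** *The sign of $r(v)$ is a monotone function of $v\in[0,1]$. It is nonincreasing if $m\ge1$ and nondecreasing if $m\le-1$.*

*Proof.* It suffices to show that the sign of $r(u+v)$ lies weakly between those of $r(u)$ and $r(v)$. If both are positive, both lifts move every angle forward, and so does their product. If one is positive and the other zero, a fixed point of the latter is moved forward, so $r(u+v)\ge0$. Negative signs are treated alike, and two zeros are covered by Lemma 2. The direction follows from $r(0/1)-r(1/1)=m+\rho(0/1)-\rho(1/1)$, since both rotation numbers lie in $[0,1]$. ∎

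The plateau is therefore an interval of fractions. The next statement is a concave counterpart of the convexity of geodesic length on a punctured torus.$^{17}$

**Lemma 4.** *On the plateau, $\ell(v)/|v|$ is a concave function of $v$.*

*Proof.* It is enough to consider three consecutive terms $u,w,v$ of a Farey series. Then $u+v=kw$ for an integer $k\ge1$, and we must show that $\ell(u)+\ell(v)\le k\ell(w)$. We may assume $\ell(u)\le\ell(v)$.

The difference $\hat x(u+nw)-\cosh(\ell(u)+n\ell(w))$ solves $t_{n+1}+t_{n-1}=2t_n\cosh\ell(w)$. It vanishes at $n=0$ and is positive at $n=1$ by Lemma 2, so it is negative at $n=-k$. This gives $\ell(v)<|\ell(u)-k\ell(w)|$. Since $\ell(u)\le\ell(v)$, we conclude that $\ell(v)<k\ell(w)-\ell(u)$. ∎

**Lemma 5.** *Let $m\ge1$, and let $u<v$ be a pair with $r(u)>0>r(v)$.*

*(a) If $|u|>m$ then $r(v)>-1$, and if $|v|>m$ then $r(u)<1$.*

*(b) $|v|\,\theta(u)+|u|\,\theta(v)\le4\pi m$.*

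*Proof.* (a) Let $f$ be the linear form with $f(u)=0$ and $f(v)=1$. Its slope is $|u|$. If $|u|>m$, then $L-f$ has negative slope, so the sign of $r+f$ is nondecreasing. Since it is positive at $u$, we get $r(v)+1>0$. The other statement is symmetric.

(b) Put $D=|v|r(u)-|u|r(v)$, so that $D-m=|v|\rho(u)-|u|\rho(v)$. By (4) and induction from the root, $|D-m|\le|u|+|v|$ for every pair.

If $|u|\le|v|$, write $v=v_0+ku$ with $|v_0|\le|u|$, and apply (4) to $M_{v_0}M_u^k$. This and the symmetric case give $|D-m|\le3\min(|u|,|v|)$, which proves (b) when the minimum is at most $m$.

Otherwise, say $v=u+v'$. Lemma 3 and part (a) give $0<r(u)<1$ and $-1<r(v),r(v')<0$. Then (6) gives $r(v)\ge r(v')+r(u)$, that is, $D(u,v)\le D(u,v')$. The claim follows by induction. ∎

## III. Lyapunov exponent for Fibonacci and Sturmian chains

### A. Dependence on the gap label

For $m\neq0$ let $[E_-,E_+]$ be the set of energies with $N(E)=\{m\alpha\}$. We do not assume that $E_-<E_+$. Let $\gamma_{\max}$ be the maximum of $\gamma$ on this set, and let $g_-$ and $g_+$ be the extreme values of $g$ on it. For electrons, $g_\pm=g$.

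**Theorem 1.** *Let $\alpha\in(0,1)$ be irrational and $m\neq0$. Among the continued-fraction denominators of $\alpha$, let $q$ be the least with $q>|m|$, and $\bar q$ the least with $\bar q\ge|m|$. In all three models the gap with label $m$ is open, and*

$$\frac1q\ln\Big(1+\frac{g_-q}{|m|}\Big)\ \lesssim\ \gamma_{\max}\ \lesssim\ \frac1{\bar q}\ln\Big(1+\frac{g_+\bar q}{|m|}\Big).\tag{8}$$

The right side never exceeds $\ln(1+g_+)/|m|$. On the Fibonacci chain $q\le2|m|$, so that

$$\frac{\ln(1+g_-)}{|m|}\ \lesssim\ \gamma_{\max}\ \lesssim\ \frac{\ln(1+g_+)}{|m|}.\tag{9}$$

For phonons, comparison with the two uniform chains shows that $E/(4\sin^2\frac{\pi N}{2})$ lies between $V_A$ and $V_B$. Hence $g_+/g_-$ is bounded, and for fixed springs $\gamma_{\max}$ is of order $E/|m|$.

Exchanging the letters replaces $(\alpha,m)$ by $(1-\alpha,-m)$, so we take $m\ge1$. Choose $L$ with $m\alpha+m_0=\{m\alpha\}$. For $E\in[E_-,E_+]$ we have

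$$r(v)\ge0\ \text{ for }v<\alpha,\qquad r(v)\le0\ \text{ for }v>\alpha.\tag{10}$$

Indeed, otherwise Lemma 3 gives a pair on the path whose two lifts move every angle in the same direction, and then $N(E)\neq\{m\alpha\}$.

#### Proof of the upper bound

Fix $E\in[E_-,E_+]$. Call a pair *acute* if $xyz\le0$ for at least one of the two solutions $z$ of (3). We claim that an acute pair on the path satisfies

$$\gamma(E)\lesssim(\eta(u)+\eta(v))\ln(1+g).\tag{11}$$

By (3), $x^2+y^2+z^2\le1+g^2$. If $g\le1$, one of the three squares is at most $2/3$. In the coordinate of Lemma 1 for that matrix, $\ln\|M_u\|$ and $\ln\|M_v\|$ are at most $\operatorname{arcsinh}(\sqrt3\,g)$.

If $g>1$, we use that the matrices $M_u$ and $M_v^{\pm1}$ have no common eigenvector, because $g\ne0$. They are therefore simultaneously conjugate over $\mathbb C$ to

$$\begin{pmatrix}2x&-1\\1&0\end{pmatrix},\qquad\begin{pmatrix}0&\xi\\-1/\xi&2y\end{pmatrix},\qquad\xi+1/\xi=2z,$$

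whose norms are $\lesssim g$. This proves (11).

Next we claim that if no pair from $(u,v)$ onward on the path is acute, then $|r(u)|,|r(v)|<\frac12$. Let $[r]$ denote the nearest integer, so that $\hat x$ has the sign $(-1)^{[r]}$. For a pair that is not acute, $[r(u+v)]-[r(u)]-[r(v)]$ is even.

Shift $L$ temporarily so that $[r(u)]=[r(v)]=0$. Then $|r(u+v)|\le1$, either by Lemma 2 or by Lemma 1 with $|\theta|,|\varphi|<\pi/2$. So the even number is zero, and $[r]$ coincides with an integer linear form on the rest of the path. By (5) this form vanishes at $(\alpha,1)$. As $\alpha$ is irrational, the form is zero, which proves the claim.

Let $m=1$. If both roots have $|r|<\frac12$, then $\hat x>0$ at both, while $\hat x(1/1-0/1)=-z_0<0$. The root pair is then acute. So in every case the path contains an acute pair, and (11) gives the bound.

Let $m\ge2$. Take the consecutive convergents $u,v$ of $\alpha$ with $|u|<m\le|v|=\bar q$, and assume by symmetry that $u<\alpha$. If $|r(u)|\ge\frac12$, there is an acute pair at or after $(u,v)$. Then (11) gives $\gamma\lesssim\ln(1+g)/\bar q$, which suffices.

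Suppose now that $|r(u)|<\frac12$. Put $j=\lceil m/|u|\rceil-1\ge m/(2|u|)$, and let $f$ be as in Lemma 5. The form $L-jf$ has positive slope. Since $u+v<\alpha$, (10) shows that $r+jf$ is positive at $u+v$, and hence at all smaller fractions. In particular $r(u)>0$.

Write $v=v_0+au$, where $v_0$ is the right parent of $u$, or $v_0=1/1$ if $u=0/1$. Then $r(v_0-u)<-j$. In the first case this holds because $u-v_0$ is the left parent of $u$, where $f=-1$. In the second case the lift of $M_B^{-1}M_A$ fixes $\pi/2$, so $r(v_0-u)=-m$.

We also have $r(v_0+(a+1)u)\ge0$. Lemma 1 therefore gives $(a+2)\theta(u)>j\pi$. Since $(a+2)|u|\le3\bar q$, it follows that $\sin\theta(u)>m/(3\bar q)$. By (7),

$$\gamma(E)\le\bar q^{-1}\operatorname{arcsinh}(3g\bar q/m).\qquad∎$$

#### Proof of the lower bound

Fix $E\in[E_-,E_+]$, and let $H$ be the supremum of $\ell(v)/|v|$ over the plateau. We first show that

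$$H\gtrsim\Phi:=q^{-1}\ln(1+gq/m).\tag{12}$$

Since $\Phi\le\ln(1+g)/m$, a bound by the latter quantity also suffices.

Put $\theta_0=\frac12\sqrt{\min(g,1)}$. Let $w$ be the first fraction on the path with $\theta(w)\le\theta_0$. If both roots qualify, take one with $r=0$ when possible. By (10) and Lemma 5(b), $w$ exists and

$$|w|\,\theta_0\le4\pi m.\tag{13}$$

*Case 1: $r(w)\neq0$.* By symmetry let $r(w)>0$. Let $v$ be the right parent of $w$, or the other root if $w$ is a root. Then $r(v)<0$ and $|v|\le|w|$. Write $\theta=\theta(w)$ and $\vartheta=\theta(v)$, and apply Lemma 1 to the fractions $v+nw$.

These fractions enter the plateau at the real value $n=s:=(-\varphi_*-\varphi)/\theta$, and $s\le\vartheta/\theta$. Put

$$J_*=\varphi_*/\theta\asymp\min(1/\theta,\,g/\theta^2).$$

The condition $\theta\le\theta_0$ ensures $J_*\ge1$. For $n=s+j$ with $0\le j\le\frac32J_*$, the fraction lies on the plateau, and

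$$\cosh\ell-1=\sin(j\theta)\,\big[\tan\varphi_*-\tan(j\theta/2)\big]\ge\frac{g\sin j\theta}{4\sin\theta}\gtrsim gj.$$

For any $J\in[1,J_*]$ there is an integer $n$ with $j\in[J/2,3J/2]$. Hence

$$H\gtrsim\frac{\operatorname{arccosh}(1+gJ)}{|v|+(s+J)|w|}.\tag{14}$$

At $J=J_*$ the numerator is $\gtrsim\ln(1+g/\theta)$. There are three subcases.

(i) Let $|w|\le m$ and $\theta\ge m/q$. Take $J=J_*$. By Lemma 5(b) the denominator in (14) is $\lesssim m/\theta$. So $H\gtrsim(\theta/m)\ln(1+g/\theta)\ge\Phi$, because this expression increases with $\theta$.

(ii) Let $|w|\le m$ and $\theta<m/q$. Take $J=\min(J_*,q/m)$, so that the numerator is $\gtrsim\ln(1+gq/m)$ and $J|w|\le q$. Let $a$ be the largest integer with $v+aw>\alpha$. Then $s\le a+1$ by (10). Since $|w|<q$, the best-approximation property of convergents gives $\eta(w)>1/(2q)$. Therefore $|v+aw|<1/\eta(w)<2q$. The denominator in (14) is at most $4q$, and (12) follows.

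(iii) Let $|w|>m$. Then $\vartheta<\pi$ by Lemma 5(a). Put $\Theta=\max(\vartheta,\theta_0)$, so that $|w|\Theta\le4\pi m$. Between $\varphi$ and $-\varphi_*$ the function $R\cos(\cdot)$ rises from $\cos\vartheta$ to $1$, with slope at least $g/\theta$. Thus $s\le\Theta^2/(2g)$.

If $g\ge1$, the choice $J=1$ gives $H\gtrsim\ln(1+g)/m$. If $g<1$, take $J=\min(J_*,4\Theta^2/g)$ and put $\mu=\min(g/\theta,\Theta)\le\pi$. Then $gJ\asymp\mu^2$ and $s+J\lesssim\Theta\mu/g$. So (14) gives $H\gtrsim g/(\Theta|w|)\gtrsim g/m$.

*Case 2: $r(w)=0$.* By (10) and Lemma 3, all fractions between $w$ and $\alpha$ lie on the plateau.

Let $v'$ be the parent of $w$ on the side of $\alpha$, or the other root if $w$ is a root. We claim that $|r(v')|<1$. Say $v'>w$ and $r(v')\le-1$, and take the form $f$ with $f(w)=0$ and $f(v')=1$. Then $r+f\le0$ at $w$ and at $v'$, and hence between them. But $r+f=1$ at $v'+nw$ for large $n$, a contradiction.

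Let $v$ be the parent with the smaller value of $\theta$, or the other root if $w$ is a root. Put $\vartheta=\theta(v)<\pi$ and $\Theta=\max(\vartheta,\theta_0)$. By Lemma 5(b) and (13), $|w|\Theta\le4\pi m$. The numbers $t_n=\hat x(v+nw)$ satisfy

$$t_0\ge\cos\vartheta,\qquad t_{-1}\le t_0.$$

To see the second inequality when $w$ has parents, note that the other parent has $|r|\le1$. Otherwise we could shift $L$ by $\pm1$ on the two parents, leaving $L(w)$ fixed, and give both the same strict sign, contrary to Lemma 3. When $w$ is a root, $m-1\le\vartheta/\pi<1$ forces $m=1$, and then $t_{-1}=-z_0\le-1$.

Write $\ell=\ell(w)$. If $\Theta\sinh\ell\ge g/2$, then

$$H\ge\frac{\ell}{|w|}\gtrsim\frac\Theta m\operatorname{arcsinh}\frac g{2\Theta}\ge\frac{\theta_0}m\operatorname{arcsinh}\frac g{2\theta_0}\gtrsim\frac{\ln(1+g)}m.$$

Otherwise we solve the recursion for $t_n$:

$$t_n=t_0\cosh n\ell+\beta\,\frac{\sinh n\ell}{\sinh\ell},\qquad\beta=t_0\cosh\ell-t_{-1},$$

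where the ratio means $n$ if $\ell=0$. By (3), $\beta^2\ge g^2-\Theta^2\sinh^2\ell\ge\frac34g^2$. We have $t_0\ge\cos\Theta\ge-\Theta/2$, and $\cosh y-1\le\sinh y$ for $y\ge0$. These give $\beta\ge-g/4$, so in fact $\beta\ge\frac{\sqrt3}2g$. They also give

$$t_n\ge t_0+(\beta-g/4)\frac{\sinh n\ell}{\sinh\ell}\ge1-\frac{\Theta^2}2+\frac{ng}2.$$

For $n=\lceil2\Theta^2/g\rceil$ we obtain $t_n\ge1+ng/4$. Thus $r(v+nw)$ is an even integer. Its modulus is less than $2$ by (4), so $v+nw$ lies on the plateau, and

$$H\gtrsim\frac{\operatorname{arccosh}(1+ng)}{n|w|}.$$

If $g\ge1$, then $n\lesssim1$ and $|w|\lesssim m$. If $g<1$, then $n\asymp\Theta^2/g$ and $H\gtrsim g/(\Theta|w|)\gtrsim g/m$. This completes the proof of (12).

It remains to pass from a fraction on the plateau to the slope $\alpha$. Let $h_0$ be a small absolute multiple of the left side of (8). Let $S_+$ be the set of $E\in[E_-,E_+]$ for which some plateau fraction $v>\alpha$ has $\ell(v)/|v|>h_0$. Define $S_-$ in the same way with $v<\alpha$.

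Both sets are relatively open, and by (12) they cover $[E_-,E_+]$. If $E_-$ belonged to $S_+$, the fraction $v$ would stay on the plateau at slightly lower energies. Lemma 3 and (5) would then give $N\ge\{m\alpha\}$ at those energies, which is false. Hence $E_-\in S_-$, and likewise $E_+\in S_+$.

An interval is connected, so some $E$ lies in both sets. At this energy Lemma 4 gives $\ell(v)/|v|>h_0$ for all fractions near $\alpha$, and (5) gives $\gamma(E)\ge h_0$. In particular $E$ is outside the spectrum, so the gap is open. ∎

### B. Weak modulation

At fixed $m$, first-order perturbation theory suggests $\gamma_{\max}\simeq g/\pi|m|$. We show that this holds uniformly in the label.

**Theorem 2.** *On the Fibonacci chain, in all three models, every gap for which $g_+$ is below an absolute constant satisfies*

$$\big(1-Cg_+^{1/3}\big)\,g_-\ \le\ \pi|m|\,\gamma_{\max}\ \le\ \big(1+Cg_+^{1/3}\big)\,g_+.\tag{15}$$

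For phonons this applies to all gaps of sufficiently low energy, whatever the ratio of the springs.

*Proof.* We first show that for every pair

$$|\rho(u+v)-\rho(u)-\rho(v)|\lesssim\sqrt g.\tag{16}$$

By Lemma 2 we may assume $|x(u)|<1$. The left side is then $|F(\varphi+\theta)-F(\varphi)-\theta/\pi|$, which is at most $2b/\pi$. This proves (16) if $|\sin\theta|\ge\sqrt g$.

Otherwise reduce $\theta$ modulo $\pi$, so that $|\theta|\lesssim\sqrt g$. Over an interval of length $|\theta|$, the function $\pi F$ gains $O(\sqrt g)$ where $|\sin\pi F|<\sqrt g$. By (6) it gains at most $|\theta|(1+b/\sqrt g)\lesssim\sqrt g$ elsewhere. So (16) holds.

The table also gives $|\rho(0/1)-\rho(1/1)|\lesssim\sqrt g$. The induction in Lemma 5(b) now yields $\big||v|\rho(u)-|u|\rho(v)\big|\lesssim\sqrt g\,(|u|+|v|)$. Summing over the Fibonacci convergents and using (5), we find $\rho(v)=N|v|+O(\sqrt g)$ on the path. In the gap, therefore,

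$$r(u)=m\eta(u)+O(\sqrt{g_+}),\qquad r(v)=-m\eta(v)+O(\sqrt{g_+}).$$

Choose the pair on the path so that $m\eta(u)\asymp m\eta(v)\asymp g_+^{1/6}$. With $\theta=\pi r(u)$ we then have

$$\sin\theta=\pi m\,\eta(u)\big(1+O(g_+^{1/3})\big),$$

and (7) gives the upper bound.

For the lower bound we use the coordinate of Lemma 1, in which $b\lesssim g_+^{5/6}$ and $-\varphi\asymp\theta$. The mean angle per site, $\Omega=\eta(v)\theta+\eta(u)\varphi$, is continuous in $E$ near the gap.

Suppose that $\Omega=0$. A Sturmian sequence is balanced, so the partial sums of the angles $\theta$ and $\varphi$ along the chain are $O(\theta)$. In the frame that rotates with these sums, $M_u$ acts as the identity, and each $M_v$ acts as

$$\xi\mapsto R\xi+be^{2i\chi}\bar\xi,\qquad|\chi|\le\chi_0=O(\theta).$$

Each such map sends the sector $|\arg\xi|\le\chi_0$ into itself, and stretches its vectors by at least $R+b\cos4\chi_0$. Hence $N=\{m\alpha\}$, and

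$$\gamma\ge\eta(u)\ln(R+b\cos4\chi_0)\ge\frac g{\pi m}\big(1-Cg_+^{1/3}\big).$$

If $\Omega>0$, comparison with the product in which $\theta$ is lowered until $\Omega=0$ shows that $N\ge\{m\alpha\}$. Similarly $\Omega<0$ implies $N\le\{m\alpha\}$. Thus $\Omega(E_-)\le0\le\Omega(E_+)$, and $\Omega$ vanishes at some energy in $[E_-,E_+]$. ∎

### C. The scaling index

We now take $\alpha=1/\tau$, write $\Delta E=E_+-E_-$, and allow constants to depend on the parameters of the chain. We first show that $\gamma_{\max}$ counts the states lying within one gap width of the edge.

**Theorem 3.** *In all three models, for every bounded gap,*

$$\gamma_{\max}\asymp\nu\big([E_+,E_++\Delta E]\big)\asymp\nu\big([E_--2\Delta E,\,E_++2\Delta E]\big).\tag{17}$$

*Proof.* Denote the two masses by $t$ and $t'$, so that $0<t\le t'$. In the gap, the Thouless formula gives $-\gamma''\ge t'/(3\Delta E)^2$. Hence $\gamma_{\max}\ge t'/72$, and it remains to prove $\gamma_{\max}\lesssim t$.

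If $|m|\ge1/(6t)$, this follows from (9). Suppose that $|m|<1/(6t)$. The distance from $k\alpha$ to the integers is at least $1/(3|k|)$. So any other gap meeting $[E_+,E_++\Delta E]$ has a label $m'$ with $|m-m'|\ge1/(3t)$, and hence $|m'|\ge1/(6t)$. This excludes the unbounded gap, which has label $0$. By (9), $\gamma\lesssim t$ on the whole segment.

Extend $\gamma$ to complex energies by the Thouless formula. Let $S(s)$ be its maximum on the disc of radius $s$ about $E_+$, and let $P(s)$ be its mean on the boundary circle. The function $\gamma$ is positive and harmonic off the real axis, and increases with $|\mathrm{Im}\,E|$. Harnack's inequality therefore gives $S(s)\lesssim P(s)$.

For $0<\epsilon<1$, Jensen's formula and the harmonic measure of a disc slit along a radius$^{18}$ give, respectively,

$$P(\Delta E)\le P(\epsilon\Delta E)+t\ln(1/\epsilon),\qquad S(\epsilon\Delta E)\lesssim t+\sqrt\epsilon\,S(\Delta E).$$

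Combining the three inequalities with a small fixed $\epsilon$ yields $S(\Delta E)\lesssim t$. Since $\gamma_{\max}\le S(\Delta E)$, the proof is complete. ∎

To identify the index we use published results on the diagonal Fibonacci chain with coupling $\lambda=|\varepsilon_A-\varepsilon_B|=2g$. They were proved in Ref. 19 under a transversality hypothesis, which Ref. 9 established for all $\lambda>0$. Item (c) is from Ref. 9.

(a) The spectrum is a dynamically defined Cantor set, coded by a topological Markov chain. The measure $\nu$ is the image of the measure of maximal entropy, restricted to one element of the Markov partition and normalized. Neither the Markov chain nor the value of $N$ attached to an itinerary depends on $\lambda$.

(b) For $\nu$-almost every $E$,

$$\lim_{s\to0}\frac{\ln\nu([E-s,E+s])}{\ln s}=d(\lambda).\tag{18}$$

Here $d(\lambda)$ is the entropy divided by the mean expansion rate of the trace map. It is continuous, lies in $(0,1)$, and tends to $1$ as $\lambda\to0$.

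(c) The optimal Hölder exponent $\kappa(\lambda)$ of $N$ satisfies $\kappa(\lambda)<d(\lambda)$.

**Theorem 4.** *Let $\delta_m=\ln\gamma_{\max}/\ln\Delta E$ for the gap with label $m$. As $|m|\to\infty$ outside a set of labels of density zero,*

$$\delta_m\to d\big(|\varepsilon_A-\varepsilon_B|\big)\qquad\text{for diagonal electrons},$$

$$\delta_m-d\big(E_+\,|1/V_A-1/V_B|\big)\to0\qquad\text{for phonons}.$$

*For diagonal electrons, the lower limit over all labels is $\liminf\delta_m=\kappa(\lambda)<d(\lambda)$.*

*Proof.* We first transfer (18) to phonons. In the coding (a), a cylinder of length $k$ has measure comparable to $e^{-kh}$, where $h$ is the entropy. Its diameter and its distance from the rest of the spectrum are both comparable to the inverse of the expansion accumulated in $k$ steps. The expansion rate is a continuous function of the itinerary. Hence (18) holds, for all $\lambda$ at once, at every itinerary that is generic for the measure of maximal entropy. The corresponding values of $N$ form a set of full Lebesgue measure that does not depend on $\lambda$.

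At energy $E$ the phonon matrices are those of the diagonal chain with $\varepsilon_X=2-E/V_X$ at energy zero. The coupling of that chain is $2g(E)$. (Changing the sign of $\varepsilon_A-\varepsilon_B$ only replaces $N$ by $1-N$.) The lifts are monotone in $a_A$ and $a_B$. So the phonon value $N(E\pm s)$ lies between the values of $N$ for that diagonal chain at the energies $\pm s/V_A$ and $\pm s/V_B$. Thus (18) holds for phonons, $\nu$-almost everywhere, with limit $d(2g(E))$.

Now consider the labels with $K\le|m|<2K$. For phonons, discard those with $\{m\alpha\}<t_0$, which form an arbitrarily small proportion when $t_0$ is small. By (9) and (17), the remaining gaps have $\nu([E_+,E_++\Delta E])\asymp1/K$.

Let $I_m$ be the part of this segment on which $N-\{m\alpha\}\le c/K$. For small $c$ the sets $I_m$ are disjoint, and each has mass $c/K$. For $E\in I_m$, (17) gives

$$\nu([E-\Delta E,E+\Delta E])\asymp\gamma_{\max}.$$

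The widths $\Delta E$ tend to zero uniformly as $K\to\infty$. If $\delta_m$ differs from its stated value by more than $2\epsilon$, then at every point of $I_m$ the ratio in (18), taken at $s=\Delta E$, differs from its limit by more than $\epsilon$. The set of energies where this happens at such small scales has mass tending to zero. So there are only $o(K)$ such labels, which proves the first two statements.

Finally, for $\kappa'<\kappa$, (17) gives $\gamma_{\max}\lesssim(\Delta E)^{\kappa'}$, so $\liminf\delta_m\ge\kappa$. For $\kappa'>\kappa$ there are arbitrarily short intervals $I$ with $t=\nu(I)>|I|^{\kappa'}$. The interior of $N(I)$ contains a point $\{m\alpha\}$ with $1\le m\lesssim1/t$. The corresponding gap lies in $I$, and (9) gives $\gamma_{\max}\gtrsim t>(\Delta E)^{\kappa'}$. Hence $\liminf\delta_m\le\kappa$. ∎

The random-tiling chains of Ref. 7 are locally isomorphic to the pure chain, as noted there. Since $\gamma$ and $N$ exist uniformly along the chain, all the Fibonacci results above hold for them unchanged.

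## IV. Conclusions

The maximum of the Lyapunov exponent in a gap is fixed, up to absolute constants, by the label, the modulation and one continued-fraction denominator of the slope. The same bounds hold for diagonal electrons, off-diagonal electrons and phonons, and they show that every gap is open. On the Fibonacci chain the shortest penetration length in a gap is proportional to $|m|$, and for weak modulation it is asymptotic to $\pi|m|/g$.

The power law (1) arises because $\gamma_{\max}$ is comparable to the fraction of states within one gap width of the edge. For diagonal electrons its typical index is the dimension of the density of states, but no single index describes all gaps. For phonons the effective coupling is proportional to the energy. This accounts for the energy dependence observed in Ref. 7, and shows that the typical index tends to $1$ at low frequency.

Two points are left open. The two sides of (8) can differ in order when $|m|$ is itself a denominator of $\alpha$ and the next partial quotient is large. For off-diagonal electrons, Theorem 3 reduces the index to the local scaling of the density of states, but we have not proved the analogue of (18) for that model.
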